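\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cBv}{\check{\mathscr{B}}}
\newcommand{\Gv}{\check{G}}
\newcommand{\scS}{\mathscr{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cEv}{\check{\mathcal{E}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Kb}{K^{\mathrm{b}}}
\newcommand{\Dmix}{D^{\mix}}
\newcommand{\Perv}{\mathsf{P}}
\newcommand{\Parity}{\mathsf{Parity}}
\newcommand{\dmix}{\Delta^{\mix}}
\newcommand{\nmix}{\nabla^{\mix}}
\newcommand{\nv}{\check{\nabla}}
\newcommand{\wD}{\widetilde{\Delta}}
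\newcommand{\bleq}{\trianglelefteq}
\newcommand{\bgeq}{\trianglerighteq}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\co}{\mathsf{c}}
\newcommand{\lb}{{}^{\ell}b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}

\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Torsion-free stalks and $Q$-Koszulity on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a simple group and an arbitrary prime $\ell$, we prove that the stalks of the integral intersection cohomology complexes of Schubert varieties are free of $\ell$-torsion if and only if mixed perverse sheaves in characteristic $\ell$ form a standard $Q$-Koszul category. There is exactly one exception: type $B_3$ with $\ell=2$. This sharpens a theorem of Achar and Riche.
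\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $G$ be a complex connected reductive group, with flag variety $\cB$ and Weyl group $W$. Fix a prime $\ell$ and a finite extension $\K$ of $\Q_\ell$, with ring of integers $\O$ and residue field $\F$. By Williamson's examples~\cite{w2}, the parity vanishing and the Koszulity familiar from characteristic $0$ can fail for perverse $\F$-sheaves on $\cB$, even for large $\ell$. Achar and Riche~\cite{ar3} put forward two weaker properties:
\begin{enumerate}
\item[(T)] For every $w\in W$, the complex $\IC_w(\O)$ has torsion-free stalks.
\item[(Q)] The category $\Perv^\mix_{(B)}(\cB,\F)$ of mixed perverse $\F$-sheaves is standard $Q$-Koszul, in the sense of Parshall and Scott~\cite{ps}.
\end{enumerate}
They proved that, if $\ell$ is good for $G$, then (Q) is equivalent to the conjunction of (T) and a second condition: the indecomposable parity sheaves $\cEv_w$ on the flag variety $\cBv$ of the Langlands dual group $\Gv$ should be perverse. This second condition has since been found to fail in many cases~\cite{jw,lw,mcn,bt}.

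In this paper we remove both the second condition and the restriction on $\ell$. For a simple group, (T) and (Q) turn out to be equivalent in all cases but one.

\subsection{Positivity conditions in arbitrary characteristic}
\label{ss:intro-main}

The main theorem of~\cite{ar3} deals with four properties of the graded category $\Perv^\mix_{(B)}(\cB,\F)$: it may be positively graded, metameric, standard $Q$-Koszul, or standard Koszul. (The definitions are recalled in~\S\ref{ss:conditions}.) We prove the following form of that theorem, which collects Proposition~\ref{prop:B3} and Theorems~\ref{thm:main} and~\ref{thm:pos-koszul}.

\begin{thm*}
Let $\ell$ be any prime.
\begin{enumerate}
\item\label{it:pos}
The category $\Perv^\mix_{(B)}(\cB,\F)$ is positively graded if and only if $\cEv_w(\F)$ is perverse for every $w\in W$.
\item\label{it:qkos}
The following are equivalent:
\begin{enumerate}
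\item $\Perv^\mix_{(B)}(\cB,\F)$ is metameric.
\item $\Perv^\mix_{(B)}(\cB,\F)$ is standard $Q$-Koszul.
\item $\Perv^\mix_{(B)}(\cB,\F)$ is $Q$-Koszul.
\item Every $\IC_w(\O)$ has torsion-free stalks and, if $\ell=2$, the group $G$ has no simple factor of type $B_3$.
\end{enumerate}
The last proviso is necessary: in type $B_3$ with $\ell=2$, every $\IC_w(\O)$ has torsion-free stalks.
\item\label{it:kos}
The following are equivalent:
\begin{enumerate}
\item $\Perv^\mix_{(B)}(\cB,\F)$ is standard Koszul.
\item $\cE_w(\F)\cong\IC_w(\F)$ for every $w\in W$.
\item Every $\IC_w(\O)$ has torsion-free stalks and costalks.
\end{enumerate}
\end{enumerate}
The conditions in~\eqref{it:qkos} hold for $G$ if and only if they hold for $\Gv$, and the same is true of those in~\eqref{it:kos}.
\end{thm*}

Koszul duality for mixed sheaves is now available in every characteristic~\cite{amrw,rv}, and parts~\eqref{it:pos} and~\eqref{it:kos} follow from it as in~\cite{ar3}. The substance of the theorem is part~\eqref{it:qkos}. The implication from (d) to (b) is new for good primes as well; for instance, for $\mathrm{GL}_n$ it shows that (T) alone forces all parity sheaves to be perverse.

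\subsection{Mixed and ordinary intersection cohomology}

Property (T) concerns ordinary sheaves, while (Q) concerns mixed ones. In~\cite{ar3} the two are related by a forgetful functor, whose construction requires $\ell$ to be good. We use instead the realization functor on complexes of perverse parity sheaves, which exists for every $\ell$. To apply it one must know that the parity sheaves are perverse, so we prove perversity and $Q$-Koszulity together, by induction over locally closed unions of Bruhat cells. The key step is Proposition~\ref{prop:step}: if (T) holds on such a union, and (Q) holds on all smaller ones, then its parity sheaves are perverse. Koszul duality turns this into positivity on a union of the same number of cells, and the induction can continue. For the related link between torsion-free stalks and perverse parity sheaves on the affine Grassmannian, see~\cite{jmw2,ard}.

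\subsection{Other gradings}

The introduction of~\cite{ar3} formulates (Q) as the existence of \emph{some} suitable grading on the ordinary category $\Perv_{(B)}(\cB,\F)$. For $\ell$ good and $G$ simple, we show that the mixed grading is essentially the only candidate. The conditions in~\eqref{it:pos}, \eqref{it:qkos} and~\eqref{it:kos} are then equivalent, respectively, to the existence of a nontrivial nonnegative grading, of a nontrivial $Q$-Koszul grading with symmetric graded Cartan matrix, and of a Koszul grading (Theorem~\ref{thm:gradings}).

\subsection{Comparing the three parts of the theorem}

We have \eqref{it:kos}${}\Rightarrow{}$\eqref{it:qkos}${}\Rightarrow{}$\eqref{it:pos}, and neither implication can be reversed in general (Remark~\ref{rmk:strict}). We have not been able to decide whether \eqref{it:pos} implies \eqref{it:qkos} when $\ell$ is good. For the classical groups we prove a converse at the cost of a change of rank: condition~\eqref{it:pos} in rank $2n+8$ implies~\eqref{it:kos} in rank $n$, with a better constant in type $A$ (Theorem~\ref{thm:classical}). For $\ell=2$ this yields a non-perverse parity sheaf, and hence torsion in a stalk, for $\mathrm{GL}_{14}$. The smallest example in type $A$ recorded in~\cite{bt} is that of Libedinsky and Williamson~\cite{lw}, for $\mathrm{GL}_{15}$.

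\subsection{Contents}

Sections~\ref{sec:conditions} and~\ref{sec:torsion} take place on a general variety stratified by affine spaces. The first recalls the positivity conditions, and the second relates them to torsion. The theorem above is proved in Section~\ref{sec:flags}. Section~\ref{sec:gradings} treats arbitrary gradings, and Section~\ref{sec:classical} the classical groups. References to~\cite{ar3} use the numbering of its arXiv version.

\section{Positivity conditions on a stratified variety}
\label{sec:conditions}

\subsection{Setting}
\label{ss:setting}

Let $X=\bigsqcup_{s\in\scS}X_s$ be a complex variety with a finite stratification by affine spaces. Put $d_s=\dim X_s$, let $i_s:X_s\to X$ be the inclusion, and order $\scS$ by inclusion of closures. Let $\E$ be one of $\K,\O,\F$. We follow the notation of~\cite{ar3}. Thus the shift in the ordinary constructible derived category $\Db_\scS(X,\E)$ is written $\{1\}$. The mixed derived category is $\Dmix_\scS(X,\E)=\Kb\Parity_\scS(X,\E)$; its shift is $[1]$, and $\la1\ra=\{-1\}[1]$. It contains standard, costandard and intermediate extension objects $\dmix_s$, $\nmix_s$, $\IC^\mix_s$.

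We make the assumptions of~\cite[\S4]{ar3}: each stratum has an indecomposable parity extension $\cE_s(\E)$; the objects $\dmix_s$ and $\nmix_s$ are perverse; and $\cE_s(\K)\cong\IC_s(\K)$. These assumptions pass to any locally closed union of strata $Y$. For $X_s\subset Y$, the objects just named restrict to the corresponding objects on $Y$ (for $\cE_s$, see~\cite[Proposition~2.11]{jmw}). No condition on $\ell$ is imposed in~\cite[\S\S2--4]{ar3}, and we use those sections freely.

For $M\in\Db_\scS(X,\E)$, let
\[
\sh^q_t(M)\qquad\text{and}\qquad\co^q_t(M)
\]
be the stalks, at a point of $X_t$, of the cohomology sheaves in degree $q-d_t$ of $i_t^*M$ and of $i_t^!M$. Then $M$ is perverse if and only if $\sh^q_t(M)=0$ for $q>0$ and $\co^q_t(M)=0$ for $q<0$. Among the extensions of $\underline{\E}_{X_s}\{d_s\}$ to $\overline{X_s}$, the complex $\IC_s(\E)$ is characterized by
\begin{equation}\label{eqn:ic}
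\sh^q_t=0\quad(q\ge0),\qquad\co^q_t=0\quad(q\le0)\qquad\text{for all $t<s$};
\end{equation}
see~\cite[Corollaire~1.4.24]{bbd}. The modules $\sh^q_t(\cE_s)$ and $\co^{-q}_t(\cE_s)$ are free and dual to each other, and vanish unless $q\equiv d_s-d_t \pmod 2$. Their ranks are the same over $\O$ and over $\F$.

On $\Dmix_\scS(X,\E)$, the functors $i_t^*$ and $i_t^!$ are computed term by term \cite[Remark~2.7]{ar2}. For a complex $M=M^\bullet$ of parity sheaves we set
\[
\sh^{p,q}_t(M)=H^p\bigl(\sh^q_t(M^\bullet)\bigr).
\]
This module contributes to $i_t^*M$ in perverse degree $p+q$. We say that $M$ has \emph{pure stalks} if all $\sh^{p,q}_t(M)$ are free and vanish for $p\ne0$. Pure costalks are defined likewise.

\subsection{The conditions}
\label{ss:conditions}

Let $D_{\bleq n}$, resp.~$D_{\bgeq n}$, be the triangulated subcategory of $\Dmix_\scS(X,\E)$ generated by the $\dmix_s\la m\ra$ with $m\le n$, resp.~by the $\nmix_s\la m\ra$ with $m\ge n$. We have $\Hom(D_{\bleq n},D_{\bgeq n+1})=0$, and every $M$ lies in a functorial triangle
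\[
\beta_{\bleq n}M\to M\to\beta_{\bgeq n+1}M\xrightarrow{[1]}
\]
with outer terms in these two subcategories. The functors $\beta$ are triangulated and commute with extension of scalars~\cite[\S3.3]{ar3}. Put $\Delta^\circ_s=\beta_{\bgeq0}\dmix_s$ and $\nabla^\circ_s=\beta_{\bleq0}\nmix_s$. Verdier duality $\D$ exchanges these two objects.

The category $\Perv^\mix_\scS(X,\F)$ is \emph{positively graded} if $[\dmix_s:\IC^\mix_t\la n\ra]=0$ for all $n>0$. Suppose this is so. Then each object has a canonical filtration whose $n$th subquotient $\Gr_n$ has only composition factors $\IC^\mix_t\la n\ra$. The Serre subcategory $\Perv^\circ$ generated by the $\IC^\mix_t$ lies in $D_{\bleq0}\cap D_{\bgeq0}$. It is quasihereditary, with standard objects $\Delta^\circ_s$ and costandard objects $\nabla^\circ_s$, and its $\Ext$-groups may be computed in $\Dmix_\scS(X,\F)$. For all this, see~\cite[\S2.2 and Proposition~3.15]{ar3}. A positively graded $\Perv^\mix_\scS(X,\F)$ is called
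\begin{itemize}
\item \emph{metameric} if each $\Gr_0(\nmix_s\la n\ra)$ has a costandard filtration in $\Perv^\circ$ (the dual condition on the $\dmix_s$ follows by applying $\D$);
\item \emph{$Q$-Koszul} if $\Ext^k(\Delta^\circ_s,\nabla^\circ_t\la n\ra)=0$ for $n\ne-k$;
\item \emph{standard $Q$-Koszul} if $\Ext^k(\Delta^\circ_s,\nmix_t\la n\ra)=0$ for $n\ne-k$ (again, the dual condition follows);
\item \emph{standard Koszul} if it is standard $Q$-Koszul and $\Perv^\circ$ is semisimple.
\end{itemize}
We will consider the following conditions on $X$.
\begin{enumerate}
\item[(P)] $\Perv^\mix_\scS(X,\F)$ is positively graded.
\item[(E)] All $\cE_s(\F)$, or equivalently all $\cE_s(\O)$, are perverse.
\item[(Q)] $\Perv^\mix_\scS(X,\F)$ is standard $Q$-Koszul.
\item[(T)] All the ordinary complexes $\IC_s(\O)$ have torsion-free stalks.
\end{enumerate}
Conditions (P), (E) and (T) clearly pass to locally closed unions of strata. We need two results of Achar and Riche.

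\begin{prop}[{\cite[Lemma~4.1, Theorem~4.2 and Corollary~4.5]{ar3}}]
\label{prop:ar}\leavevmode
\begin{enumerate}
\item If {\rm(P)} holds, then $\Delta^\circ_s(\O)\cong\IC^\mix_s(\O)$ for all $s$.
\item Condition {\rm(Q)} holds if and only if all $\Delta^\circ_s(\F)$ have pure stalks, if and only if all $\Delta^\circ_s(\O)$ have pure stalks.
\end{enumerate}
\end{prop}

\subsection{Two consequences of Verdier duality}

The first lemma is extracted from the proof of~\cite[Theorem~5.2]{ar3}.

\begin{lem}\label{lem:QE}
Condition {\rm(Q)} implies {\rm(E)}.
\end{lem}

\begin{proof}
The indecomposable tilting object of $\Perv^\circ$ labelled by $s$ has a filtration by objects $\Delta^\circ_t$ and a filtration by objects $\nabla^\circ_t$, so its stalks and costalks are pure. By~\cite[\S3.2]{ar3} it is a sum of objects $\cE_t(\F)\{m\}$. Being indecomposable, it must be $\cE_s(\F)$. Hence $\cE_s(\F)$ is a mixed perverse sheaf, which gives $\sh^q_t(\cE_s(\F))=0$ for $q>0$.
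\end{proof}

The second uses a device of Mazorchuk and Ovsienko~\cite{mo}: one pairs a complex with its dual and looks at the extreme degrees.

\begin{lem}\label{lem:standard}
The category $\Perv^\mix_\scS(X,\F)$ is $Q$-Koszul if and only if {\rm(Q)} holds.
\end{lem}

\begin{proof}
The ``if'' part is~\cite[Proposition~2.16]{ar3}. For $M\in\Dmix_\scS(X,\F)$, put $K^k(M)=\bigoplus_n\Hom(M,(\D M)\{n\}[k])$, and let $\Pi(M)$ be the set of $p$ such that some $\sh^{p,q}_t(M)$ is nonzero. Suppose that $M\neq0$, and let $a=\min\Pi(M)$ and $b=\max\Pi(M)$. We claim that $K^k(M)$ vanishes for $k\notin[-2b,-2a]$ and is nonzero for $k=-2b$ and $k=-2a$.

This is clear on a single stratum. In general, let $i$ be the inclusion of a closed stratum and $j$ that of its complement. We argue by induction, using the exact sequence
\[
K^{k-1}(j^*M)\to K^k(i^*M)\to K^k(M)\to K^k(j^*M)\to K^{k+1}(i^*M).
\]
The vanishing is immediate. Let $k=-2b$, so that the first term is zero. If $b\in\Pi(i^*M)$, the second term is nonzero; otherwise the fourth is nonzero and the fifth is zero. Now let $k=-2a$, so that the fifth term is zero. If $a\in\Pi(j^*M)$, the fourth term is nonzero; otherwise the second is nonzero and the first is zero. In each case $K^k(M)\ne0$.

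If the category is $Q$-Koszul, then $K^k(\Delta^\circ_s)=0$ for $k\ne0$. By the claim, $\Delta^\circ_s$ has pure stalks, and Proposition~\ref{prop:ar} gives (Q).
\end{proof}

\section{Torsion in stalks}
\label{sec:torsion}

We keep the setting of~\S\ref{ss:setting}.

\subsection{Resolutions by perverse parity sheaves}

Let $\mathsf{E}\subset\Parity_\scS(X,\O)$ be the full subcategory of direct sums of the $\cE_s(\O)$, with no shifts. Then $\Kb\mathsf{E}$ is a full triangulated subcategory of $\Dmix_\scS(X,\O)$.

\begin{lem}\label{lem:resolution}
Assume {\rm(E)}, and let $s\in\scS$.
\begin{enumerate}
\item There is a triangle $\Delta^\circ_s(\O)\to\cE_s(\O)\to N_s\xrightarrow{[1]}$, in which $N_s$ is an iterated extension of objects $\Delta^\circ_t(\O)$ with $t<s$ and $d_t\equiv d_s\pmod2$.
\item The object $\Delta^\circ_s(\O)$ is isomorphic to a complex $\cE_s(\O)\to M^1\to M^2\to\cdots$ in $\Kb\mathsf{E}$, starting in degree $0$, with each $M^p$ $(p\geq1)$ supported on $\overline{X_s}\smallsetminus X_s$.
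\item We have $\K\otimes\Delta^\circ_s(\O)\cong\cE_s(\K)$ in $\Dmix_\scS(X,\K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\{-q\}=\la q\ra[-q]$. By recollement, $\cE_s$ is an iterated extension of the objects $i_{t*}i_t^!\cE_s$. These are sums of objects $\nmix_t\{-q\}$ with $q\ge0$, so $\beta_{\bgeq0}\cE_s\cong\cE_s$. On the other hand, the cone of $\dmix_s\to\cE_s$ is an iterated extension of the objects
\[
i_{t!}i_t^*\cE_s\cong\bigoplus_{q\le0}\sh^q_t(\cE_s)\otimes\dmix_t\{-q\}\qquad(t<s).
\]
Apply $\beta_{\bgeq0}$. It kills the summands with $q<0$, and those with $q=0$ occur only if $d_t\equiv d_s$. This proves~(1), and~(2) follows by induction on $s$. Over $\K$ there are no summands with $q=0$, so the same argument gives $\Delta^\circ_s(\K)\cong\cE_s(\K)$, which is~(3).
\end{proof}

\subsection{From mixed sheaves to ordinary sheaves}

Under (E), an object of $\Kb\mathsf{E}$ is a complex of ordinary perverse $\O$-sheaves. The realization functor of~\cite[\S3.1]{bbd} therefore gives a triangulated functor
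\[
\rho:\Kb\mathsf{E}\to\Db_\scS(X,\O)
\]
which is the identity on $\mathsf{E}$. The stupid filtration of $M\in\Kb\mathsf{E}$ yields spectral sequences
\begin{equation}\label{eqn:ss}
E_2^{p,q}=\sh^{p,q}_t(M)\Longrightarrow\sh^{p+q}_t(\rho M),\qquad
E_1^{p,q}=\co^q_t(M^p)\Longrightarrow\co^{p+q}_t(\rho M).
\end{equation}

\begin{prop}\label{prop:rho}
Assume {\rm(P)} and {\rm(E)}. Then $\rho(\Delta^\circ_s(\O))\cong\IC_s(\O)$. Moreover, in $\Db_\scS(X,\O)$ the object $\cE_s(\O)$ is an iterated extension of objects $\IC_t(\O)$ with $d_t\equiv d_s\pmod2$.
\end{prop}

\begin{proof}
Let $M$ be the complex of Lemma~\ref{lem:resolution}(2). Then $\rho M$ is an extension of $\underline{\O}_{X_s}\{d_s\}$ to $\overline{X_s}$, and we check~\eqref{eqn:ic} at $t<s$. Since $M\cong\IC^\mix_s(\O)$ by Proposition~\ref{prop:ar}, we have $\sh^{p,q}_t(M)=0$ for $p+q\ge0$. The first spectral sequence gives the condition on stalks.

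In the second spectral sequence, all the terms $E_1^{p,q}$ are free, and they vanish unless $p,q\ge0$. Hence $\co^k_t(\rho M)=0$ for $k<0$, and $\co^0_t(\rho M)$ is the kernel of $\co^0_t(M^0)\to\co^0_t(M^1)$. This kernel is free. By Lemma~\ref{lem:resolution}(3), its tensor product with $\K$ is $\co^0_t(\IC_s(\K))=0$, so it vanishes. Thus $\rho M\cong\IC_s(\O)$. The last assertion follows by applying $\rho$ to Lemma~\ref{lem:resolution}(1).
\end{proof}

\begin{cor}\label{cor:TQ}
Assume {\rm(P)} and {\rm(E)}. Then {\rm(T)} and {\rm(Q)} are equivalent.
\end{cor}

\begin{proof}
Consider the first spectral sequence in~\eqref{eqn:ss} for $M=\Delta^\circ_s(\O)$. It converges to the stalks of $\IC_s(\O)$. Under (Q), it consists of free modules in the column $p=0$, so (T) holds.

Conversely, assume (T). We prove by induction on $s$ that $\Delta^\circ_s(\O)$ has pure stalks. By induction, the object $N_s$ of Lemma~\ref{lem:resolution} has pure stalks, so $E_2^{p,q}=0$ unless $p\in\{0,1\}$. The spectral sequence therefore degenerates, and $E_2^{1,q}$ is a submodule of $\sh^{q+1}_t(\IC_s(\O))$. But $E_2^{1,q}$ is a torsion module, by Lemma~\ref{lem:resolution}(3). Hence it is zero. Finally, $E_2^{0,q}$ is free, as a submodule of $\sh^q_t(\cE_s(\O))$.
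\end{proof}

\subsection{A perversity criterion}
\label{ss:link}

Let $X_t$ be a closed stratum, and $j:U\to X$ the inclusion of its complement. For $M\in\Db_\scS(U,\O)$, put $\Lambda^k(M)=\sh^k_t(j_*M)$. For $N\in\Db_\scS(X,\O)$ there is an exact sequence
\begin{equation}\label{eqn:link}
\Lambda^{k-1}(j^*N)\to\co^k_t(N)\to\sh^k_t(N)\to\Lambda^k(j^*N)\to\co^{k+1}_t(N).
\end{equation}
In view of~\eqref{eqn:ic}, it shows that
\begin{equation}\label{eqn:ic-link}
\sh^k_t(\IC_r(\O))\cong\Lambda^k(j^*\IC_r(\O))\qquad\text{for $r\ne t$ and $k<0$.}
\end{equation}

\begin{prop}\label{prop:step}
Suppose that $X$ satisfies {\rm(T)}, and that every locally closed union of strata $Y\subsetneq X$ satisfies {\rm(Q)}. Then $X$ satisfies {\rm(E)}.
\end{prop}

\begin{proof}
Suppose that $\cE=\cE_s(\O)$ is not perverse. Then $\co^q_t(\cE)\ne0$ for some $t<s$ and some $q<0$, and we have $q\equiv d_s-d_t\pmod2$. By Lemma~\ref{lem:QE}, $\cE$ is perverse on the complement of any closed stratum. Hence $X_t$ is closed, and we may use the notation above.

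Consider the following property of $M\in\Db_\scS(U,\O)$:
\begin{itemize}
\item[$(*)$] for $k<0$, the module $\Lambda^k(M)$ is free, and it is zero if $k\not\equiv q\pmod2$.
\end{itemize}
The long exact sequence shows that $(*)$ is stable under extensions. If $r\ne t$ and $d_r\equiv d_s$, then $j^*\IC_r(\O)$ satisfies $(*)$: by~\eqref{eqn:ic-link} and (T) the modules in question are free, and their ranks are those of the stalks of the parity sheaf $\IC_r(\K)$. Now $U$ satisfies (Q), hence (P) and (E). Applying Proposition~\ref{prop:rho} on $U$, we see that $j^*\cE$ satisfies~$(*)$.

By~\eqref{eqn:link}, the map $\co^q_t(\cE)\to\sh^q_t(\cE)$ is therefore injective with torsion-free cokernel, so it is split injective. The complexes $i_t^!\cE$ and $i_t^*\cE$ are sums of shifted constant sheaves. By adjunction we obtain morphisms
\[
i_{t*}\underline{\O}_{X_t}\{d_t-q\}\to\cE\to i_{t*}\underline{\O}_{X_t}\{d_t-q\}
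\]
whose composition is the identity. This contradicts the indecomposability of $\cE$.
\end{proof}

\begin{thm}\label{thm:general}
Condition {\rm(Q)} holds if and only if both {\rm(P)} and {\rm(T)} hold.
\end{thm}

\begin{proof}
If (Q) holds, use Lemma~\ref{lem:QE} and Corollary~\ref{cor:TQ}. For the converse, argue by induction on the number of strata: Proposition~\ref{prop:step} gives (E), and then Corollary~\ref{cor:TQ} gives (Q).
\end{proof}

\section{Torsion and $Q$-Koszulity for flag varieties}
\label{sec:flags}

\subsection{Koszul duality}

We now take $X=\cB=G/B$, stratified by the Bruhat cells $\cB_w$. The assumptions of~\S\ref{ss:setting} hold for every $\ell$, by~\cite[\S4]{ar2} and~\cite{kl}. Objects on $\cBv$ carry a check. For $w\in W$, put $w'=w_0w^{-1}$, and let $\cP^\mix_w$ be the projective cover of $\IC^\mix_w(\F)$.

\begin{thm}[\cite{ar2,amrw,rv}]\label{thm:duality}
For every prime $\ell$, there is a triangulated equivalence $\sigma:\Dmix_{(B)}(\cB,\F)\to\Dmix_{(\check B)}(\cBv,\F)$ such that
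\[
\sigma\circ\la n\ra\cong\{n\}\circ\sigma,\qquad
\sigma(\dmix_w)\cong\nv^\mix_{w'},\qquad
\sigma(\cP^\mix_w)\cong\cEv_{w'}.
\]
\end{thm}

As in~\cite[\S5.1]{ar3}, the functor $\sigma$ is the composition of Koszul duality with the inverse of the Radon transform. The Radon transform exists for all $\ell$; see~\cite[Proposition~4.11]{ar2} or~\cite{arv}. Koszul duality is established in~\cite{rv} for the Hecke category of a root datum over any field for which Demazure surjectivity holds, and that category is identified with parity complexes in~\cite[Part~III]{rw}. Demazure surjectivity costs nothing here. Indeed, without changing $\cB$ or $\cBv$ we may take $G$ to have connected center and simply connected derived subgroup, and then it holds over $\Z$.

Applying $\sigma$ to $\Hom(\cP^\mix_x\la n\ra,\dmix_w)$, we find that
\begin{equation}\label{eqn:mult}
[\dmix_w(\F):\IC^\mix_x(\F)\la n\ra]=\dim\sh^n_{w'}(\cEv_{x'}(\F)).
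\end{equation}
The locally closed unions of cells are the sets $\cB_\Omega=\bigsqcup_{w\in\Omega}\cB_w$, where $\Omega\subset W$ is convex for the Bruhat order. The map $w\mapsto w'$ reverses this order, so~\eqref{eqn:mult} has the following consequence.

\begin{cor}\label{cor:PE}
For any convex $\Omega\subset W$, the variety $\cB_\Omega$ satisfies {\rm(P)} if and only if $\cBv_{\Omega'}$ satisfies {\rm(E)}.
\end{cor}

For good $\ell$, the next statement is part of~\cite[Theorem~5.2]{ar3}. We give a short proof using the objects $\wD_w$ introduced there.

\begin{prop}\label{prop:metameric}
The category $\Perv^\mix_{(B)}(\cB,\F)$ is metameric if and only if $\cBv$ satisfies {\rm(Q)}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:QE} and Corollary~\ref{cor:PE}, either condition implies that $\cB$ satisfies (P) and $\cBv$ satisfies (E), so we assume this. Put $\wD_w=\sigma^{-1}(\nv^\circ_{w'})$. By Lemma~\ref{lem:resolution} and duality, $\wD_w$ lies in the triangulated subcategory generated by the untwisted $\cP^\mix_y$. Hence $\Hom(\wD_w,\IC^\mix_y\la n\ra[k])=0$ for $n\ne0$.

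The functor $\sigma^{-1}$ sends $D_{\bgeq1}$ to $D_{\bleq-1}$. It therefore turns $\nv^\circ_{w'}\to\nv^\mix_{w'}$ into a morphism $\wD_w\to\dmix_w$ with cone in $D_{\bleq-1}$. The cone of $\dmix_w\to\Delta^\circ_w$ also lies in $D_{\bleq-1}$. So for every mixed perverse sheaf $M$ we have
\[
\Hom(\wD_w,M[k])\cong\Hom(\wD_w,\Gr_0M[k])\cong\Ext^k_{\Perv^\circ}(\Delta^\circ_w,\Gr_0M).
\]
By the usual $\Ext$-criterion for costandard filtrations, the category is metameric if and only if $\Hom(\wD_w,\nmix_y\la n\ra[k])=0$ for all $w,y,n$ and all $k\ne0$. By recollement, this says that each $\wD_w$ is an iterated extension of objects $\dmix_y\la n\ra$. Equivalently, each $\nv^\circ_{w'}$ is an iterated extension of objects $\nv^\mix_{y'}\{n\}$, that is, has pure costalks. Now apply $\D$ and Proposition~\ref{prop:ar}.
\end{proof}

\subsection{The self-dual case}

Consider the hypothesis
\begin{itemize}
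\item[$(\dagger)$] $\ell$ is odd, or $G$ has no simple factor of type $B_n$ or $C_n$ with $n\ge3$.
\end{itemize}

\begin{lem}\label{lem:selfdual}
Assume $(\dagger)$. There is an automorphism $\tau$ of the Coxeter group $W$ such that $\dim\sh^q_x(\cE_w(\F))=\dim\sh^q_{\tau x}(\cEv_{\tau w}(\F))$ for all $x,w,q$. Moreover, $\cB$ satisfies {\rm(Q)} if and only if $\cBv$ does.
\end{lem}

\begin{proof}
We first produce $\tau$ and an equivalence between the categories of parity $\F$-sheaves on $\cB$ and $\cBv$ which commutes with $\{1\}$ and sends $\cE_w$ to $\cEv_{\tau w}$. By the K\"unneth formula we may assume that the root system is irreducible. Outside types $B_n$ and $C_n$ with $n\geq3$, the stratified varieties $\cB$ and $\cBv$ are isomorphic. In the remaining case $\ell$ is odd, hence good. Then hypercohomology identifies parity sheaves with Soergel modules over the cohomology ring~\cite[\S4]{ar1}. For both $\mathrm{SO}_{2n+1}$ and $\mathrm{Sp}_{2n}$, that ring is the coinvariant algebra of the signed permutation action on $\F^n$. Soergel modules depend only on this ring and its $W$-action, so we may take $\tau=\mathrm{id}$.

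Now pass to homotopy categories. Let $D_{<w}$ be generated by the $\cE_y\{n\}$ with $y<w$. The object $\dmix_w$ is characterized by $\Hom(\dmix_w,D_{<w})=0$ and the existence of a map $\dmix_w\to\cE_w$ with cone in $D_{<w}$, and $\nmix_w$ is characterized dually. So the equivalence matches standard objects and costandard objects. Both assertions follow.
\end{proof}

\begin{prop}\label{prop:induction}
Assume $(\dagger)$. If $\cB$ satisfies {\rm(T)}, then it satisfies {\rm(Q)}.
\end{prop}

\begin{proof}
We show by induction on $k$ that $\cB_\Omega$ satisfies (Q) for every convex $\Omega$ with $k$ elements. The case $k=1$ is trivial. Suppose the claim holds for all smaller values of $k$. By Proposition~\ref{prop:step}, every $\cB_\Omega$ with $|\Omega|=k$ satisfies (E). By Lemma~\ref{lem:selfdual}, so does every $\cBv_\Omega$ with $|\Omega|=k$. By Corollary~\ref{cor:PE}, every $\cB_\Omega$ with $|\Omega|=k$ then satisfies (P). Corollary~\ref{cor:TQ} completes the step.
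\end{proof}

\subsection{Types $B$ and $C$ in characteristic $2$}

In this subsection $\ell=2$. Stalks of $\IC$-sheaves are unchanged, up to shift, by smooth pullback, so we may compute them on partial flag varieties. The failure of (E) in the next proposition is known; see~\cite[\S5.4]{jw}.

\begin{prop}\label{prop:C3B4}
In type $C_3$, both {\rm(T)} and {\rm(E)} fail. In type $B_4$, {\rm(T)} fails.
\end{prop}

\begin{proof}
Suppose that a Schubert variety of dimension $d$ is, near the $B$-fixed point, the cone over a smooth projective variety $Z$ with no odd cohomology. Let $\eta$ be the hyperplane class of $Z$. By the Gysin sequence, the groups of~\S\ref{ss:link} for the shifted constant sheaf on the punctured cone satisfy
\[
\Lambda^{2i-d}\cong H^{2i}(Z,\O)/\eta H^{2i-2}(Z,\O).
\]
By~\eqref{eqn:ic-link}, this is a stalk of the $\IC$-sheaf if $2i<d$.

For $\mathrm{Sp}_6$, let $V$ be the $B$-stable Lagrangian, and consider the Lagrangians $F$ with $\dim(F\cap V)\ge2$. Near $V$ this is the variety of symmetric $3\times3$ matrices of rank at most $1$. So $d=3$, $Z=\bP^2$, and $\eta$ is twice a generator. Thus $\Lambda^{-1}\cong\O/2$, and (T) fails. Let $\overline{\cB_w}$ be the preimage of this variety, and $\cB_x$ the open cell in the fiber over $V$. The parity sheaf $\cE_w(\O)$ is constant away from that fiber. If $\co^{-1}_x(\cE_w(\O))$ were zero, then~\eqref{eqn:link}, applied on $\cB_{[x,w]}$, would make $\Lambda^{-1}$ torsion-free. So (E) fails.

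For $\mathrm{SO}_9$, let $V$ be the $B$-stable isotropic plane, and consider the isotropic planes $F\subset V^\perp$ with $F\cap V\ne0$. Near $V$, these are the graphs of the linear maps $V\to V^\perp/V\cong\C^5$ of rank at most $1$ with isotropic image. So $d=5$, and $Z$ is the Segre product of $\bP^1$ and a smooth quadric threefold. Let $a$ and $h$ be the hyperplane classes of the factors, and $\lambda$ the class of a line in the quadric, so that $h^2=2\lambda$. Then $H^2(Z)$ has basis $a,h$ and $H^4(Z)$ has basis $ah,\lambda$. Multiplication by $\eta=a+h$ sends $a$ to $ah$, and $h$ to $ah+2\lambda$. Thus $\Lambda^{-1}\cong\O/2$.
\end{proof}

\begin{prop}\label{prop:B3}
In type $B_3$, {\rm(T)} holds.
\end{prop}

\begin{proof}
Take $G=\mathrm{SO}_7$. A point of $\cB$ is an isotropic flag $F_1\subset F_2\subset F_3$; let $V_\bullet$ be the one fixed by $B$. Number the simple reflections as in~\cite[\S5.4]{jw}, so that $s_1,s_2,s_3$ change $F_3,F_2,F_1$ respectively. By the table given there, $\cE_w(\O)\cong\IC_w(\O)$ unless $w$ or $w^{-1}$ is one of
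\[
121,\quad 1321,\quad 1213212,\quad w_0s_3,\quad 21321,\quad w_0s_2,\quad 121321.
\]
The complexes $\IC_w$ and $\IC_{w^{-1}}$ have the same stalks, so it suffices to treat these seven elements.

We use the following observation. Let $M$ be a complex of $\O$-sheaves with free stalks, such that $\K\otimes M$ is the $\IC$-sheaf of a variety and $\F\otimes^LM$ is perverse. Then $M$ is the $\IC$-sheaf over $\O$. Indeed, $\co^q_t(M)$ vanishes for $q<0$ and is torsion-free for $q=0$, so~\eqref{eqn:ic} can be checked over $\K$. On a local complete intersection $Y$ of dimension $d$, the complex $\underline{\F}_Y\{d\}$ is perverse~\cite[Theorem~5.1.20]{dimca}. If $Y$ is also rationally smooth, its $\IC$-sheaf is therefore $\underline{\O}_Y\{d\}$.

\emph{Step 1. The first four elements.} The variety $\overline{\cB_{121}}$ is a $\bP^1$-bundle over a quadric surface of rank $3$, and $\overline{\cB_{1321}}$ is a bundle over $\bP^1$ with fiber $\overline{\cB_{121}}$. The Schubert varieties of $1213212$ and $w_0s_3$ are the preimages of $\{F_1\subset V_2^\perp\}$ and $\{F_1\subset V_1^\perp\}$, which are quadrics of ranks $3$ and $5$. A quadric of odd rank is a rationally smooth hypersurface. So these four $\IC$-sheaves are constant.

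\emph{Step 2. The elements $21321$ and $w_0s_2$.} In each case we exhibit a small birational map $f:Y\to X$ onto the Schubert variety, with fibers points or projective lines. The variety $Y$ will be smoothly equivalent to a quadric of rank $3$, and the restriction of $f$ to its singular locus $Z$ will be small as well.

For $21321$, let $P_2$ be the minimal parabolic subgroup attached to $s_2$, and take $Y=P_2\times^B\overline{\cB_{1321}}$. The nontrivial fibers lie over $\overline{\cB_{21}}$, which has codimension $3$, and $Z=P_2\times^B\overline{\cB_{13}}$ maps isomorphically onto its image. For $w_0s_2$, take
\[
X=\{F_2\mid F_2\cap V_2^\perp\ne0\},\qquad Y=\{F_1\subset F_2\mid F_1\subset V_2^\perp\}.
\]
Here $\dim X=6$, and the nontrivial fibers lie over the threefold $\{F_2\subset V_2^\perp\}$. On the fourfold $Z=\{F_1\subset V_2\}$, the map $f$ contracts only one curve.

Let $d=\dim Y$. The perverse sheaf $\underline{\F}_Y\{d\}$ and its Verdier dual are shifted local systems away from $Z$. Since $f$ and $f|_Z$ are small, their direct images both lie in ${}^pD^{\le0}$, and so $f_*\underline{\F}_Y\{d\}$ is perverse. The complex $f_*\underline{\O}_Y\{d\}$ has free stalks, and $f_*\underline{\K}_Y\{d\}$ is the $\IC$-sheaf of $X$. The observation applies.

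\emph{Step 3. The element $121321$.} Its Schubert variety is the preimage of
\[
X=\{F_1\subset F_2\mid F_1\subset V_2^\perp,\ F_2\subset V_1^\perp\}.
\]
Write $\C^7=\la e_1,e_2\ra\oplus U\oplus\la e_{-2},e_{-1}\ra$, where $V_1=\la e_1\ra$ and $V_2=\la e_1,e_2\ra$, and the quadratic form is $x_1x_{-1}+x_2x_{-2}+q(u)$. Put $(u,v)=q(u+v)-q(u)-q(v)$. On the opposite big cell, which meets every stratum, a point of $X$ is given by vectors $e_1+\alpha e_2+u$ and $e_2+v-q(v)e_{-2}$. This identifies an open subset of $X$ with
\[
X^\circ=\{(u,v,\alpha)\in U\times U\times\C\mid q(u)=0,\ (u,v)=\alpha q(v)\}.
\]

We claim that $X^\circ\smallsetminus\{0\}$ is rationally smooth of dimension $5$. Where $\alpha\ne0$, the equations become $q(u)=q(u-\alpha v)=0$, and we get the product of $\C^\times$ and two quadric cones of rank $3$. Where $v\ne0$, write $q=u_+u_-+u_0^2$, and use $\mathrm{SO}(U)$ to pass to the transverse slice $(v_+,v_0,v_-)=(1,0,\theta)$. Eliminating $u_-$ leaves the hypersurface $u_0^2=\theta u_+(u_+-\alpha)$, which is a quotient of $\C^3$ by $(\Z/2)^2$. Where $v=0$, $\alpha=0$ and $u\ne0$, the two equations have independent differentials. This proves the claim.

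So $X^\circ$ is a complete intersection, and its $\IC$-sheaf agrees with $N=\underline{\O}\{5\}$ away from the origin. At the origin, $\co^k(N)$ vanishes for $k<0$ and is torsion-free for $k=0$. By~\eqref{eqn:link}, $\Lambda^k$ is torsion-free for all $k<0$. We conclude by~\eqref{eqn:ic-link}.
\end{proof}

\subsection{Main results}

Let $G$ and $\ell$ again be arbitrary.

\begin{thm}[$Q$-Koszulity]\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item\label{m:met} $\Perv^\mix_{(B)}(\cB,\F)$ is metameric.
\item\label{m:sq} $\Perv^\mix_{(B)}(\cB,\F)$ is standard $Q$-Koszul.
\item\label{m:q} $\Perv^\mix_{(B)}(\cB,\F)$ is $Q$-Koszul.
\item\label{m:t} $\cB$ satisfies {\rm(T)} and, if $\ell=2$, the group $G$ has no simple factor of type $B_3$.
\end{enumerate}
They hold for $G$ if and only if they hold for $\Gv$.
\end{thm}

\begin{proof}
The equivalence \eqref{m:sq}${}\Longleftrightarrow{}$\eqref{m:q} is Lemma~\ref{lem:standard}.

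Suppose first that $(\dagger)$ holds. Then \eqref{m:met}${}\Longleftrightarrow{}$\eqref{m:sq} follows from Proposition~\ref{prop:metameric} and Lemma~\ref{lem:selfdual}, and that lemma also gives the last assertion. The equivalence \eqref{m:sq}${}\Longleftrightarrow{}$\eqref{m:t} follows from Theorem~\ref{thm:general} and Proposition~\ref{prop:induction}.

Suppose now that $(\dagger)$ fails. We show that all four conditions fail; the same then applies to $\Gv$. The flag variety of a standard Levi subgroup is a Schubert variety, and one of $G$ and $\Gv$ has a Levi subgroup of type $C_3$. By Proposition~\ref{prop:C3B4}, (E) fails on $\cB$ or on $\cBv$. But (Q) on either variety implies (E) on both, by Lemma~\ref{lem:QE} and Corollary~\ref{cor:PE}. So~\eqref{m:sq} fails, and so does~\eqref{m:met}, by Proposition~\ref{prop:metameric}. Finally, either $G$ has a simple factor of type $B_3$, or it has a Levi subgroup of type $C_3$ or $B_4$, in which case (T) fails. So~\eqref{m:t} fails.
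\end{proof}

\begin{thm}[Positivity and Koszulity]\label{thm:pos-koszul}
The variety $\cB$ satisfies {\rm(P)} if and only if $\cBv$ satisfies {\rm(E)}. Moreover, the following are equivalent, and hold for $G$ if and only if they hold for $\Gv$:
\begin{enumerate}
\item\label{k:kos} $\Perv^\mix_{(B)}(\cB,\F)$ is standard Koszul.
\item\label{k:par} $\cE_w(\F)\cong\IC_w(\F)$ for every $w$.
\item\label{k:tor} Every $\IC_w(\O)$ has torsion-free stalks and costalks.
\item\label{k:mult} $[\dmix_w(\F):\IC^\mix_x(\F)\la n\ra]=0$ whenever $x\ne w$ and $n\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion is a case of Corollary~\ref{cor:PE}. The equivalence \eqref{k:par}${}\Longleftrightarrow{}$\eqref{k:tor} is proved in~\cite[\S3]{w1}. If~\eqref{k:par} holds, then $\IC^\mix_w(\F)\cong\cE_w(\F)\cong\Delta^\circ_w(\F)$ by~\eqref{eqn:ic} and the proof of Lemma~\ref{lem:resolution}, so~\eqref{k:kos} follows from Proposition~\ref{prop:ar}. Clearly~\eqref{k:kos} implies~\eqref{k:mult}. By~\eqref{eqn:mult}, condition~\eqref{k:mult} for $G$ is condition~\eqref{k:par} for $\Gv$. Exchanging $G$ and $\Gv$ closes the cycle of implications.
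\end{proof}

\begin{rmk}\label{rmk:strict}
Let $\ell=2$. For $\mathrm{SO}_5$, the conditions of Theorem~\ref{thm:main} hold by Proposition~\ref{prop:B3}, but $\cE_{121}(\F)$ is not simple. For $\mathrm{Sp}_6$ they fail, although (P) holds: by the table in~\cite[\S5.4]{jw}, all parity sheaves for $\mathrm{SO}_7$ are perverse.
\end{rmk}

\section{Gradings on ordinary perverse sheaves}
\label{sec:gradings}

In this section $\ell$ is good and the root system of $G$ is irreducible.

\subsection{Classification of gradings}

Let $A$ be the endomorphism algebra of the sum of the indecomposable projective objects of $\Perv_{(B)}(\cB,\F)$, and let $1_w\in A$ be the idempotent labelled by $w$. The forgetful functor of~\cite[Proposition~5.5]{ar2}, the equivalence $\sigma$, and the full faithfulness of hypercohomology~\cite[\S4]{ar1} give
\[
A\cong\bigoplus_{x,y,n}\Hom(\cP^\mix_x,\cP^\mix_y\la n\ra)
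\cong\bigoplus_{x,y,n}\Hom(\cEv_x,\cEv_y\{n\})
\cong\End_C\Bigl(\bigoplus_wD_w\Bigr).
\]
Here $C=H^\bullet(\cBv,\F)\cong1_{w_0}A1_{w_0}$ is generated by its part $C^2$ of degree $2$, and $D_w=H^\bullet(\cEv_w)\cong1_wA1_{w_0}$ is an indecomposable $C$-module. We call the resulting grading $A=\bigoplus_n A_n$ the \emph{mixed grading}; its graded modules form $\Perv^\mix_{(B)}(\cB,\F)$. By Verdier duality it is \emph{symmetric}, meaning that $\dim1_xA_n1_y=\dim1_yA_n1_x$ for all $x,y,n$.

As in~\cite{rouquier}, we view gradings on $A$ as cocharacters of the identity component $\mathbf H$ of its reduced automorphism group. This group fixes the isomorphism class of each simple module, so it preserves the quasihereditary structure.

\begin{prop}\label{prop:gradings}
Any grading on $A$ is conjugate under $\mathbf H(\F)$ to one in which $1_yA_k1_x$ has degree $ck+n_y-n_x$, for some rational numbers $c$ and $n_w$ $(w\in W)$.
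\end{prop}

\begin{proof}
Let $\mathbf T\subset\mathbf H$ be the split torus generated by the mixed grading and by conjugation by the units $\sum t_w1_w$. Maximal split tori of $\mathbf H$ are conjugate under $\mathbf H(\F)$ \cite[Theorem~15.14]{borel}. It is therefore enough to show that a grading $\deg'$ commuting with $\mathbf T$ has the stated form, since this implies that $\mathbf T$ is maximal.

The weight spaces of $\mathbf T$ are graded for $\deg'$. So $\prod_w1_wA1_w$ is a graded subalgebra, and its block idempotents $1_w$ have degree $0$. Hence $C$ and the $D_w$ are bigraded. Let $(\varpi_s)$ be the basis of $C^2$ dual to the Schubert curves. The annihilator of $D_s$ in $C^2$ is spanned by the $\varpi_t$ with $t\ne s$. Intersecting these annihilators, we see that each $\varpi_s$ is homogeneous for $\deg'$.

Let $s$ and $t$ be adjacent. The module $D_{ts}$ is the cohomology of a smooth Schubert surface. By Chevalley's formula, the degrees of $\varpi_s\varpi_t$ and $\varpi_s^2$ on this surface are $1$ and the absolute value of a nonzero Cartan integer, which is prime to $\ell$. So these two classes act on $D_{ts}$ by proportional nonzero operators, and $\deg'\varpi_s=\deg'\varpi_t$. As the Dynkin diagram is connected, $\deg'=c\deg$ on $C$ for some $c$.

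Now $\deg'-c\deg$ decomposes $D_w$ into a direct sum of $C$-submodules, so it takes a single value $n_w$ on $D_w$. Since $A$ acts faithfully on $\bigoplus D_w$, the formula follows.
\end{proof}

\subsection{Intrinsic form of the positivity conditions}

Call a grading \emph{nontrivial} if it does not place all of $A$ in degree $0$. The trivial grading has to be excluded below, because it is always standard $Q$-Koszul.

\begin{thm}\label{thm:gradings}\leavevmode
\begin{enumerate}
\item The algebra $A$ has a nontrivial nonnegative grading if and only if every $\cEv_w(\F)$ is perverse.
\item It has a nontrivial symmetric $Q$-Koszul grading if and only if every $\IC_w(\O)$ has torsion-free stalks. Any such grading is conjugate to the mixed one, and is standard $Q$-Koszul.
\item It has a Koszul grading if and only if $\cE_w(\F)\cong\IC_w(\F)$ for every $w$.
\end{enumerate}
\end{thm}

\begin{proof}
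For the ``if'' parts, take the mixed grading and use Theorems~\ref{thm:main} and~\ref{thm:pos-koszul}. Conversely, take a nontrivial nonnegative grading, in the form given by Proposition~\ref{prop:gradings}. Since the mixed grading is symmetric,
\begin{equation}\label{eqn:sym}
ck\ge|n_x-n_y|\qquad\text{whenever $1_yA_k1_x\ne0$.}
\end{equation}
Taking $x=y=w_0$ gives $c\ge0$. If $c=0$, then taking $x=w_0$ shows that all the $n_y$ are equal, and the grading is trivial. So $c>0$, and~\eqref{eqn:sym} shows that the mixed grading is nonnegative. Thus $\cB$ satisfies (P), which proves~(1).

If the grading is symmetric, then all the $n_y$ are equal, so it is $c$ times the mixed grading. For a simple reflection $s$, the group $\Ext^1(\Delta^\circ_s,\nabla^\circ_1\la-1\ra)$ is nonzero, as one sees on $\bP^1$. So $Q$-Koszulity forces $c=1$, and~(2) follows from Theorem~\ref{thm:main}.

If the grading is Koszul, its part of degree $0$ is semisimple, so~\eqref{eqn:sym} is strict for $x\ne y$. Hence $1_yA_k1_x=0$ for $x\ne y$ and $k\le0$. This implies condition~\eqref{k:mult} of Theorem~\ref{thm:pos-koszul}, and~(3) follows.
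\end{proof}

\section{Positivity and Koszulity for classical groups}
\label{sec:classical}

\subsection{The $\ell$-canonical basis}

Let $\ell$ be arbitrary again. Let $(b_w)$ be the Kazhdan--Lusztig basis of the Hecke algebra, and $\lb_w=\sum_ym_{y,w}b_y$ the $\ell$-canonical basis. The coefficient of $v^k$ in $m_{y,w}$ is the multiplicity of $\IC_y(\K)\{k\}$ in $\K\otimes\cE_w(\O)$. Thus (E) says that all $m_{y,w}$ lie in $\Z$, and standard Koszulity says that $m_{y,w}=0$ for $y\ne w$. Call $(x,w)$ a \emph{torsion pair} if $x\ne w$ and $m_{x,w}\ne0$. Call an element \emph{positive} if it is a $\Z_{\ge0}[v^{\pm1}]$-combination of the $\lb_w$. We use the following facts, from~\cite[\S4]{jw} and~\cite[\S4]{jensen}.
\begin{enumerate}
\item[(i)] If $(x,w)$ is a torsion pair, so is $(x^{-1},w^{-1})$. Moreover $x<w$, and every left or right descent of $w$ is one of $x$.
\item[(ii)] Multiplication by $b_s$ on either side preserves positivity.
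\item[(iii)] Let $r,s$ be simple reflections with $rs$ of order $3$. If exactly one of them is a right descent of $w$, let $w^*$ be the unique element of $\{wr,ws\}$ with the same property. Then $m_{x^*,w^*}=m_{x,w}$ whenever both stars are defined. The same holds on the left.
\end{enumerate}

Let $I,J$ be sets of simple reflections, and $u$ the minimal element of a double coset $D=W_IuW_J$. Put $K=I\cap uJu^{-1}$ and $K'=u^{-1}Ku$, and let $w_K$ be the longest element of $W_K$. Let $\Omega_1\subset W_I$ consist of the elements whose right descent set contains $K$, and $\Omega_2\subset W_J$ of those whose left descent set contains $K'$. The formula $y_1\circ y_2=y_1w_Kuy_2$ defines an injection $\Omega_1\times\Omega_2\to D$. Let $\pi$ be the linear map which fixes $b_z$ for $z\in D$ and kills the other $b_z$.

\begin{lem}\label{lem:product}
For $w_i\in\Omega_i$, we have $\pi(\lb_{w_1\circ w_2})=\sum_{y_i\in\Omega_i}m_{y_1,w_1}m_{y_2,w_2}\,b_{y_1\circ y_2}$. In particular, taking $I=\varnothing$, we have $m_{uy,uw}=m_{y,w}$ for $y,w\in W_J$.
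\end{lem}

\begin{proof}
Regard parity sheaves as $B\times B$-equivariant complexes on $G$. Let $P_I$ be the parabolic subgroup attached to $I$, and $\dot u$ a lift of $u$. The map $f:P_I\times P_J\to P_I\dot uP_J$, $(p,q)\mapsto p\dot uq$, is a torsor under the connected group $P_I\cap\dot uP_J\dot u^{-1}$. As $u$ is minimal, this group acts through $P_K\times P_{K'}$. Since $w_i\in\Omega_i$, the complex $\cE_{w_1}\boxtimes\cE_{w_2}$ is equivariant for that action, so it descends to a parity complex on $P_I\dot uP_J$. The latter is indecomposable, because its pullback is. By~\cite[Proposition~2.11 and Theorem~2.12]{jmw}, it is the restriction of $\cE_{w_1\circ w_2}$, up to a shift depending only on $I,J,u$. This holds over $\O$ and over $\K$, and the formula follows on decomposing $\K\otimes f^*\cE_{w_1\circ w_2}(\O)$.
\end{proof}

For a simple reflection $s$, let $\pr_s$ be the linear map which fixes $b_y$ if $ys<y$ and kills it otherwise.

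\begin{lem}\label{lem:obstruction}
Assume that $\cB$ satisfies {\rm(E)}.
\begin{enumerate}
\item For all $s$ and $w$, the element $\pr_s(\lb_w)$ is positive.
\item Let $w_i\in\Omega_i$, and let $\Sigma_i$ be a nonempty set of elements $x$ such that $(x,w_i)$ is a torsion pair $(i=1,2)$. Then no positive element $h$ in the span of the $b_z$ with $z\le w_1\circ w_2$ satisfies
\begin{equation}\label{eqn:or}
\pi(h)=\sum_{y_1\in\Sigma_1\text{ or }y_2\in\Sigma_2}m_{y_1,w_1}m_{y_2,w_2}\,b_{y_1\circ y_2}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The product $\lb_wb_s$ is the sum of $(v+v^{-1})\pr_s(\lb_w)$ and a $\Z$-combination of the $b_y$. Under (E), the two bases have the same $\Z$-span. Now take the coefficient of $v$ and use~(ii).

(2) Since $D$ is convex, $\pi(\lb_z)=0$ if $z\le w_1\circ w_2$ and $z\notin D$. So $\pi(h)$ has nonnegative coordinates in the basis $(\pi(\lb_z))_{z\in D}$ of the image of $\pi$. Identify $b_{y_1\circ y_2}$ with $b_{y_1}\otimes b_{y_2}$. By Lemma~\ref{lem:product}, $\pi(\lb_{y_1\circ y_2})$ becomes $\lb_{y_1}\otimes\lb_{y_2}$. With $f_i=\sum_{y\in\Sigma_i}m_{y,w_i}b_y$, the right side of~\eqref{eqn:or} is
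\[
f_1\otimes\lb_{w_2}+\lb_{w_1}\otimes f_2-f_1\otimes f_2.
\]
If $x_i$ is maximal in $\Sigma_i$, the coefficient of $\lb_{x_1}\otimes\lb_{x_2}$ here is $-m_{x_1,w_1}m_{x_2,w_2}<0$.
\end{proof}

\subsection{Change of rank}

\begin{thm}\label{thm:classical}
Let $n\geq2$.
\begin{enumerate}
\item If $\Perv^\mix_{(B)}(\cB,\F)$ is positively graded for $\mathrm{GL}_{2n-2}$, then it is standard Koszul for $\mathrm{GL}_n$.
\item If it is positively graded in type $B_{2n+8}$, $C_{2n+8}$ or $D_{2n+8}$, then it is standard Koszul in type $B_n$, $C_n$ or $D_n$, respectively.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:pos-koszul}, it is enough to show that (E) for the larger group is incompatible with the existence of a torsion pair for the smaller one. Write $W_n$ for the Weyl group, realized by permutations or signed permutations of $1,\dots,n$, with $W_{n-1}$ the stabilizer of $n$. For $i\ge1$, the transposition $s_i=(i,i+1)$ is a right descent of $w$ if and only if $w(i)>w(i+1)$. Also, $y\le w$ implies $y(n)\ge w(n)$.

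As (E) passes to Levi subgroups, we may assume that $n$ is minimal such that $W_n$ has a torsion pair. By Lemma~\ref{lem:product}, every torsion pair $(x,w)$ in $W_n$ then has $x(n)>w(n)$.

\emph{Step 1. Two torsion pairs in type $A$.} By the Robinson--Schensted correspondence, left and right star operations lead from any $w\in S_n$ to the longest element of a parabolic subgroup. The Schubert variety of such an element is smooth, so it is not the second member of a torsion pair. Starting from a torsion pair $(x,w)$ and using~(iii), we must therefore reach a torsion pair for which the next operation is defined on $w$ but not on $x$. By~(i), both reflections involved are then descents of $x$. After inversion and the diagram automorphism, if necessary, we have a torsion pair $(x_1,w_1)$ and an index $i$ with
\[
w_1(i)>w_1(i+1)<w_1(i+2),\qquad x_1(i+1)>x_1(i+2).
\]
Let $(x_2,w_2)$ be any torsion pair, and put $a=w_2(n)<x_2(n)$. Then $s_a$ is a left descent of $w_2$.

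\emph{Step 2. Proof of~{\rm(1)}.} Let $N=2n-2$. Let $W_I$ and $W_J$ be the copies of $S_n$ in $S_N$ which permute $\{a,\dots,a+n-1\}$ and $\{i,\dots,i+n-1\}$. Let $u$ have one-line notation
\[
a,\dots,a+i-2\ \big|\ 1,\dots,a-1,\ a+i-1,\ a+i,\ a+n,\dots,N\ \big|\ a+i+1,\dots,a+n-1,
\]
where the middle block occupies the positions $i,\dots,i+n-1$. Then $u$ is minimal in its double coset. The set $K$ consists of the reflection $s_i$ of $W_I\cong S_n$, and $K'$ of the reflection $s_a$ of $W_J\cong S_n$. So $w_1\in\Omega_1$ and $w_2\in\Omega_2$.

Let $y=y_1\circ y_2$ with $y_2\le w_2$. Then $y(i+n)=a-1+y_1(i+2)$. If $y_2(n)=a$, then $y(i+n-1)=a-1+y_1(i+1)$. Otherwise $y_2(n)\ge a+2$, since $s_a$ is a left descent of $y_2$, and so $y(i+n-1)\ge a+n$. Thus $s=s_{i+n-1}$ is a right descent of $y$ if and only if
\[
y_1(i+1)>y_1(i+2)\qquad\text{or}\qquad y_2(n)\ne a.
\]
The first condition holds for $x_1$ but not for $w_1$, and the second for $x_2$ but not for $w_2$. So $h=\pr_s(\lb_{w_1\circ w_2})$ has the form~\eqref{eqn:or}, contradicting Lemma~\ref{lem:obstruction}.

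\emph{Step 3. In types $B$, $C$, $D$, there is a torsion pair $(x,w)$ in some $W_k$, $k\le n+4$, with $w(k)=1<x(k)$.} Start from a torsion pair $(x,w)$ in $W_k$ with $w(k)<x(k)$. Let $u\in W_{k+2}$ be minimal in $uW_k$. Its last two entries may be any two values with distinct absolute values, and they determine it. The other entries increase and are positive, except that in type $D$ the sign of $u(1)$ is fixed by parity. By Lemma~\ref{lem:product}, $(ux,uw)$ is a torsion pair. Put $\omega=uw(k)$ and $\xi=ux(k)$. In the two situations below, the star operation for $s_k,s_{k+1}$ is defined on both $uw$ and $ux$, and changes their last three entries as shown:
\begin{align*}
\text{(A)}\quad f<\omega<g<\xi:&\qquad(\omega,f,g)\mapsto(\omega,g,f),\qquad(\xi,f,g)\mapsto(f,\xi,g);\\
\text{(B)}\quad \omega<f<\xi<g:&\qquad(\omega,g,f)\mapsto(g,\omega,f),\qquad(\xi,g,f)\mapsto(\xi,f,g).
\end{align*}
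Either way we obtain a torsion pair in $W_{k+2}$, with the new $w$ ending in $f$ and the new $x$ in $g$. If $w(k)>0$, use (A) with $f=1$ and $g=w(k)+2$. If $w(k)<0<x(k)$, use (B) with $f=1$ and $g=k+2$. If $x(k)<0$, use (B) with $f=w(k)$ and $g=k+2$, which leads to the previous case.

\emph{Step 4. Proof of~{\rm(2)}.} Let $(x_2,w_2)$ be the pair of Step~3, and put $w_1=w_2^{-1}$. In $W_{2k}$, take $W_I=W_J=W_k$, and let $u$ exchange $i$ and $k+i$ for $1\le i\le k$. Then $u$ is minimal in its double coset $D$, and $K=\varnothing$. Let $w=w_1\circ w_2$ and $s=s_k$. As $w(k)=k+1$ and $w(k+1)=k$, the element $w^-=sw$ satisfies $w^-<w$ and $w^-\notin D$. By convexity, no $z\le w^-$ lies in $D$. For such $z$, the element $\pi(b_sb_z)$ is therefore $b_{sz}$ if $sz\in D$, and $0$ otherwise.

The open set $\overline{\cB_w}\smallsetminus\overline{\cB_{w^-}}$ is the product of an affine line with an open union of cells in $\overline{\cB_{w^-}}$. On it, the convolution $\cE_s\star\cE_{w^-}$ is a shifted pullback of $\cE_{w^-}$, and so is indecomposable. Hence all its summands other than $\cE_w$ are supported on $\overline{\cB_{w^-}}$, and $\pi(b_s\,\lb_{w^-})=\pi(\lb_w)$. It follows that $m_{sy,w^-}=m_{y,w}$ for $y\in D$. The positive element $h=b_s\pr_s(\lb_{w^-})$ thus satisfies
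\[
\pi(h)=\sum_{y\in D,\ sys<sy}m_{y,w}\,b_y.
\]
Let $y=y_1\circ y_2$ with $y_2\le w_2$, so that $y_2(k)\ge1$. Then $sy(k)$ equals $k$ if $y_2(k)=1$, and is at least $k+2$ otherwise. Likewise $sy(k+1)$ equals $k+1$ if $y_1(1)=k$, and is less than $k$ otherwise. So $sys<sy$ if and only if $y_1^{-1}(k)\ne1$ or $y_2(k)\ne1$. The first condition holds for $x_2^{-1}$ but not for $w_1$, and the second for $x_2$ but not for $w_2$. By Lemma~\ref{lem:product}, $h$ has the form~\eqref{eqn:or}, contradicting Lemma~\ref{lem:obstruction}.
\end{proof}

\begin{cor}
Let $\ell=2$ and $G=\mathrm{GL}_{14}$. Then some $\cE_w(\F)$ is not perverse, and some $\IC_w(\O)$ has torsion in a stalk.
\end{cor}

\begin{proof}
By Braden's example in the appendix to~\cite{w1}, standard Koszulity fails for $\mathrm{GL}_8$. Now apply Theorems~\ref{thm:classical}, \ref{thm:pos-koszul} and~\ref{thm:main}.
\end{proof}

\end{document}
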